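\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Dual Grothendieck polynomials via row operations]{A short proof of the dual Jacobi--Trudi formula for dual Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the dual Jacobi--Trudi formula of Amanov--Yeliussizov and Kim for skew dual Grothendieck polynomials, including its refined form. The proof uses only Pascal's rule for elementary symmetric polynomials and row operations on a determinant.
\end{abstract}

\maketitle

\section{Introduction}

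The {\it dual} (stable) {\it Grothendieck polynomials} of Lam and Pylyavskyy \cite{lp} are generating functions for reverse plane partitions. They play the role of Schur polynomials in the $K$-homology of Grassmannians, and they also describe distributions in last-passage percolation \cite{dy2, ms}.

Much of the work on these polynomials goes through determinants, which are now often taken as the definition \cite{ims, ady}. For skew shapes, however, the known passages from the determinant to reverse plane partitions are much longer than in the Schur case. The obstacle is that the variables in a matrix entry depend on both its row and its column, so the usual exchange of tails of lattice paths is not available.

In this paper, we give a short self-contained proof of the following formula for the polynomials $g_{\lambda/\mu}$ (see Def.~\ref{defg}).

\begin{theorem}[Dual Jacobi--Trudi formula \cite{ay, kim1}]\label{main}
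For all partitions $\lambda, \mu$ and every $n \ge \max(\lambda_1, \mu_1)$, we have
\[
g_{\lambda/\mu}(x_1, x_2, \ldots)
= \det\left[e_{\lambda'_i - i - \mu'_j + j}(1^{\lambda'_i - 1 - \mu'_j}, x_1, x_2, \ldots)\right]_{1 \le i,j \le n},
\]
where $1^k$ stands for a list of $k$ ones, empty if $k \le 0$.
\end{theorem}

We prove it in the refined form conjectured by Grinberg (Theorem~\ref{refined}). The first two proofs were found independently, and both construct a sign-reversing involution. Amanov and Yeliussizov \cite{ay} use slides on 3-dimensional path systems, and Kim \cite{kim1} uses tableau bijections from \cite{lp}. The straight shape case was known earlier, see \cite{ln, dy}. A companion formula in complete homogeneous functions was proved in \cite{ay, iwao} and refined in \cite{kim2, ms}.

The argument closest to ours is Kim's second proof \cite{kim2}, see also \cite{hjkss}. It establishes a more general flagged formula by filling the diagram one box at a time. Each partial filling gets a determinant with its own flags and two kinds of plethystic entries, and a separate step converts the result to the form above. Pascal's rule and the zero block arguments that we use appear there too.

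Our proof removes one variable at a time, and it needs no involutions, flags, partial fillings or plethysm. The point is that a row of the matrix expands into the possible ways of placing the largest entry in one column of the diagram, with a single remainder term. If the rows are expanded from the bottom up, each expansion can be stopped where this remainder is cancelled by the rows below. The stopping condition says exactly that the remaining boxes form a partition. See Sec.~\ref{proofmain} for the complete argument.

We also note that reduction to one variable is a familiar strategy. Johansson \cite{joh} used it for a related determinant in last-passage percolation, cf.~\cite{ms}. Iwao, Motegi and Scrimshaw \cite{ims} prove a branching rule for the determinants using free fermions, and defer the one-variable analysis needed for the tableau formula to a separate paper. Here the branching rule and its explicit coefficients come from the same row expansion.

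\section{Preliminaries}

We identify a {\it partition} $\lambda = (\lambda_1 \ge \lambda_2 \ge \cdots)$ with its Young diagram, with rows numbered from the top. The length of its $i$-th column is $\lambda'_i$, which is $0$ for $i > \lambda_1$. For $\mu \subseteq \lambda$, a {\it reverse plane partition} (RPP) of shape $\lambda/\mu$ assigns positive integers to the boxes of $\lambda$ outside $\mu$, so that they weakly increase to the right and downwards. We write $\mathrm{RPP}(\lambda/\mu)$ for the set of these fillings, and take it to be empty if $\mu \not\subseteq \lambda$.

\begin{definition}[\cite{lp}]\label{defg}
Let $\mathbf{x} = (x_1, x_2, \ldots)$, and let $c_i(T)$ count the columns of $T$ in which $i$ occurs. The {\it skew dual Grothendieck polynomial} is
\[
g_{\lambda/\mu}(\mathbf{x}) := \sum_{T \in \mathrm{RPP}(\lambda/\mu)} \prod_{i \ge 1} x_i^{c_i(T)}.
\]
\end{definition}

The elementary symmetric polynomials $e_k$ satisfy $e_0 = 1$, and $e_k = 0$ if $k$ is negative or exceeds the number of variables. For a list of variables $\mathbf{y}$ and one more variable $z$, we have {\it Pascal's rule}
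\begin{align}\label{pascal}
e_k(\mathbf{y}, z) = e_k(\mathbf{y}) + z\, e_{k-1}(\mathbf{y}), \qquad k \in \mathbb{Z}.
\end{align}
A {\it zero block} in an $n \times n$ matrix will mean a $p \times q$ submatrix of zeros with $p + q > n$. A matrix with a zero block has determinant $0$, since $p$ of its rows are supported on fewer than $p$ columns.

\section{Proof of Theorem~\ref{main}}\label{proofmain}

\subsection{Refined version}
Let $\mathbf{t} = (t_1, t_2, \ldots)$ be further variables, and let $d_j(T)$ count the boxes in row $j$ of $T$ whose entry is repeated in the box directly below. Galashin, Grinberg and Liu \cite{ggl} defined the {\it refined} polynomials
\[
g_{\lambda/\mu}(\mathbf{t}; \mathbf{x}) := \sum_{T \in \mathrm{RPP}(\lambda/\mu)} \prod_{i \ge 1} x_i^{c_i(T)} \prod_{j \ge 1} t_j^{d_j(T)}.
\]
Theorem~\ref{main} is the case $t_1 = t_2 = \cdots = 1$ of the next statement.

\begin{theorem}[\cite{ay, kim1}]\label{refined}
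For all partitions $\lambda, \mu$ and every $n \ge \max(\lambda_1, \mu_1)$, we have
\begin{align}\label{jt}
g_{\lambda/\mu}(\mathbf{t}; \mathbf{x})
= \det\left[e_{\lambda'_i - i - \mu'_j + j}(t_{\mu'_j + 1}, \ldots, t_{\lambda'_i - 1}, \mathbf{x})\right]_{1 \le i,j \le n},
\end{align}
where the list of $t$ variables is empty if $\lambda'_i - 1 \le \mu'_j$.
\end{theorem}

\subsection{Proof overview}
Fix $\mu$ and $n \ge \mu_1$. From now on all partitions have at most $n$ columns. For $m \ge 0$, let $G^m_\lambda$ and $D^m_\lambda$ be the left and right sides of \eqref{jt} with $x_{m+1} = x_{m+2} = \cdots = 0$. It suffices to show that $G^m_\lambda = D^m_\lambda$ for all $m$. For $m \ge 1$ and $0 \le b \le a$, put
\[
w_m(a,b) :=
\begin{cases}
1 & \text{if } b = a,\\
x_m\, t_{b+1} \cdots t_{a-1} & \text{if } b < a,
\end{cases}
\]
where empty products equal $1$. We will check that both $F = G$ and $F = D$ satisfy the {\it branching rule}
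\begin{align}\label{branch}
F^m_\lambda = \sum_{\nu \subseteq \lambda} F^{m-1}_\nu \prod_{i=1}^n w_m(\lambda'_i, \nu'_i), \qquad m \ge 1,
\end{align}
and that they agree at $m = 0$.

\subsection{Branching of reverse plane partitions}
For RPPs the rule is standard, cf.~\cite{dy}.

\begin{lemma}\label{rpp}
The polynomials $G^m_\lambda$ satisfy \eqref{branch}.
\end{lemma}
\begin{proof}
If $\mu \not\subseteq \lambda$, both sides vanish. Otherwise, an RPP of shape $\lambda/\mu$ with entries at most $m$ is obtained in a unique way by choosing a partition $\nu$ with $\mu \subseteq \nu \subseteq \lambda$, choosing an RPP of shape $\nu/\mu$ with entries less than $m$, and filling $\lambda/\nu$ with $m$'s. In column $i$ the $m$'s occupy the rows $\nu'_i + 1, \ldots, \lambda'_i$. If there are any, they contribute one factor $x_m$, and each of them except the lowest contributes the $t$ variable of its row. So this column multiplies the weight by $w_m(\lambda'_i, \nu'_i)$.
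\end{proof}

\subsection{Row expansions and branching of the determinant}
Fix $m \ge 1$ and set $t_0 := 0$. For $i \ge 1$ and $a \ge 0$, define the row vectors
\begin{align*}
u_i(a) &:= \left(e_{a - i - \mu'_j + j}(t_{\mu'_j + 1}, \ldots, t_{a-1}, x_1, \ldots, x_m)\right)_{1 \le j \le n},\\
v_i(a) &:= \left(e_{a - i - \mu'_j + j}(t_{\mu'_j + 1}, \ldots, t_{a-1}, x_1, \ldots, x_{m-1})\right)_{1 \le j \le n}.
\end{align*}
Thus the $i$-th row of $D^m_\lambda$ is $u_i(\lambda'_i)$, and the $i$-th row of $D^{m-1}_\nu$ is $v_i(\nu'_i)$.

\begin{lemma}\label{row}
Let $1 \le i \le n$ and $0 \le c \le a$. The identity
\begin{align}\label{expand}
u_i(a) - \sum_{b=c}^{a} w_m(a,b)\, v_i(b) = x_m\, t_c\, t_{c+1} \cdots t_{a-1}\, v_{i+1}(c)
\end{align}
holds in the first $i$ coordinates. If $c > \mu'_i$, it holds in all coordinates.
\end{lemma}
\begin{proof}
Pascal's rule \eqref{pascal} with $z = x_m$ gives
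\begin{align}\label{xstep}
u_i(a) = v_i(a) + x_m\, v_{i+1}(a).
\end{align}
Next, for $b \ge 0$ consider the relation
\begin{align}\label{tstep}
v_{i+1}(b+1) = v_i(b) + t_b\, v_{i+1}(b).
\end{align}
In coordinate $j$, its three vectors have entries $e_k$, $e_k$, $e_{k-1}$, where $k = b - i - \mu'_j + j$. If $b > \mu'_j$, the relation in this coordinate is Pascal's rule with $z = t_b$. If $b \le \mu'_j$ and $j \le i$, then $k \le 0$, and both sides are $1$ for $k = 0$ and $0$ for $k < 0$. Hence \eqref{tstep} holds in every coordinate $j \le i$. If $b > \mu'_i$, it also holds for $j > i$, because then $\mu'_j \le \mu'_i < b$.

Now start from \eqref{xstep} and rewrite its last term by \eqref{tstep}, successively for $b = a-1, a-2, \ldots, c$. The result is \eqref{expand}.
\end{proof}

\begin{lemma}\label{det}
The determinants $D^m_\lambda$ satisfy \eqref{branch}.
\end{lemma}
\begin{proof}
Let $1 \le i \le n$ and $\lambda'_i \ge b_{i+1} \ge \cdots \ge b_{n+1} = 0$. Consider any $n \times n$ matrix whose rows $i, \ldots, n$ are
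\[
u_i(\lambda'_i),\ v_{i+1}(b_{i+1}),\ \ldots,\ v_n(b_n).
\]
We claim that its determinant does not change under the replacement
\begin{align}\label{replace}
u_i(\lambda'_i) \ \longmapsto\ \sum_{b_i = b_{i+1}}^{\lambda'_i} w_m(\lambda'_i, b_i)\, v_i(b_i).
\end{align}
Let $r$ be the difference of these two vectors, which is the left side of \eqref{expand} for $a = \lambda'_i$ and $c = b_{i+1}$. We must show that the determinant with $r$ in row $i$ is zero.

(i) Suppose $b_{i+1} > \mu'_i$. Then $i < n$, and by Lemma~\ref{row} the vector $r$ is a multiple of the next row $v_{i+1}(b_{i+1})$.

(ii) Suppose $b_{i+1} \le \mu'_i$. For $j \le i < k \le n+1$ we have $b_k \le \mu'_j$, so $b_k - k - \mu'_j + j < 0$. Thus all the vectors $v_k(b_k)$ with $k > i$ vanish in the first $i$ coordinates. By Lemma~\ref{row}, so does $r$. Hence the rows $i, \ldots, n$ and the columns $1, \ldots, i$ form a zero block.

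This proves the claim. Now apply \eqref{replace} to $D^m_\lambda$ for $i = n, n-1, \ldots, 1$, each time expanding by linearity in row $i$ and continuing with each term separately. The claim applies at every step, since $b_{i+1} \le \lambda'_{i+1} \le \lambda'_i$. We obtain
\[
D^m_\lambda = \sum_{\substack{b_1 \ge \cdots \ge b_n \ge 0\\ b_i \le \lambda'_i \text{ for all } i}} \det\left[v_1(b_1), \ldots, v_n(b_n)\right] \prod_{i=1}^n w_m(\lambda'_i, b_i).
\]
The sequences $(b_1, \ldots, b_n)$ in this sum are exactly the column lengths of the partitions $\nu \subseteq \lambda$, so this is \eqref{branch}.
\end{proof}

\subsection{Final step: the case of no variables}
With no entries available only the empty shape can be filled, so $G^0_\lambda$ is $1$ if $\lambda = \mu$ and $0$ otherwise. The same is true of $D^0_\lambda$, whose $(i,j)$ entry is $e_{\lambda'_i - i - \mu'_j + j}(t_{\mu'_j + 1}, \ldots, t_{\lambda'_i - 1})$:
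\begin{itemize}
\item If $\lambda = \mu$, the index of $e$ is zero for $i = j$ and negative for $i > j$, so the matrix is unitriangular.
\item If $\lambda'_k < \mu'_k$ for some $k$, the index is negative for all $i \ge k \ge j$. These entries form a zero block.
\item If $\lambda'_k > \mu'_k$ for some $k$, then for all $i \le k \le j$ the index is at least $\lambda'_i - \mu'_j \ge 1$, while there are only $\lambda'_i - \mu'_j - 1$ variables. These entries form a zero block.
\end{itemize}
By Lemmas~\ref{rpp} and \ref{det} and induction on $m$, we get $G^m_\lambda = D^m_\lambda$ for all $m$ and $\lambda$. Theorems~\ref{refined} and \ref{main} follow. \qed

\begin{example}
Let $\lambda = (2,1)$, $\mu = \varnothing$, $n = 2$ and $x = x_m$. The bottom row of $D^m_\lambda$ is $u_2(1) = v_2(1) + x\, v_2(0)$. The top row can be expanded down to $c = 1$ or down to $c = 0$:
\[
u_1(2) = v_1(2) + x\, v_1(1) + x t_1 v_2(1) = v_1(2) + x\, v_1(1) + x t_1 v_1(0).
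\]
Above the row $v_2(1)$ we use the first expression, whose last term drops out. Above the row $v_2(0)$ we use the second one. This gives
\[
D^m_{(2,1)} = D^{m-1}_{(2,1)} + x D^{m-1}_{(2)} + x\left(D^{m-1}_{(1,1)} + x D^{m-1}_{(1)} + x t_1 D^{m-1}_{\varnothing}\right),
\]
with one term for each of the five possible sets of boxes containing $m$.
\end{example}

\begin{remark}
The restriction on coordinates in Lemma~\ref{row} comes from the convention on empty lists in \eqref{jt}. For instance, if $\mu'_1 = \mu'_2 = 1$ and $i = b = 1$, then the two sides of \eqref{tstep} differ by $t_1$ in the second coordinate. Case (ii) of Lemma~\ref{det} shows that such coordinates never affect the determinant.
\end{remark}

\begin{remark}
The symmetry of $g_{\lambda/\mu}(\mathbf{t}; \mathbf{x})$ in $\mathbf{x}$, proved in \cite{lp, ggl}, was not used, and so it follows from \eqref{jt}. Neither did we use the dual Jacobi--Trudi identity for skew Schur functions, which is the case $\mathbf{t} = 0$.
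\end{remark}

\end{document}
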